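\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\op{\mathrm{op}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\Sp{\mathbf{Sp}}
\newcommand\colim{\operatorname{colim}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Z{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\bB{\mathbf B}
\newcommand\bOm{\mathbf\Omega}
\newcommand\cc{\mathcal C}
\newcommand\cd{\mathcal D}
\newcommand\ck{\mathcal K}
\newcommand\cp{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\ct{\mathcal T}


\begin{document}
\title{Nearly well generated triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
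A triangulated category is well generated if it has a perfect generating set of small objects. We study what happens when perfectness is dropped. In contrast to the abelian case, one gets new categories: we construct, in ZFC, an algebraic triangulated category with an $\aleph_1$-small generator and no perfect generating set. Nevertheless, Brown representability holds in every triangulated category with coproducts and $\aleph_1$-small generators. For stable $\infty$-categories we prove it for $\lambda$-small generators whenever $\lambda<\aleph_\omega$, and for all $\lambda$ if $0^\sharp$ does not exist.
\end{abstract}

\maketitle

\section{Introduction}

Well generated triangulated categories, due to A. Neeman \cite{N}, are the triangulated counterpart of locally presentable categories. In the form given by H. Krause \cite{K1}, the definition asks for coproducts and for a generating set with two properties. First, the generators are $\lambda$-small for some regular cardinal $\lambda$: a morphism from a generator to a coproduct factorizes through fewer than $\lambda$ summands. Second, the set is perfect: the morphisms on which the hom-functors of the generators are surjective are closed under coproducts. For $\lambda=\aleph_0$ the second property follows from the first, and we get compactly generated categories. For uncountable $\lambda$, the theory rests on the second property. In particular, it is the basis of the proofs of Brown representability in \cite{N}, \cite{K2} and \cite{Mo}. J. Franke \cite{F} uses cardinality bounds on hom-sets in its place.

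Abelian categories need no such second condition. L. Positselski and J. Rosick\'y proved that a cocomplete abelian category with a generating set of $\lambda$-small objects is locally presentable (\cite{PR} 3.5). They did so within their theory of nearly locally presentable categories, which in general need not be locally presentable but are always complete (\cite{PR} 4.3). This leads to two questions about triangulated categories with coproducts and a generating set of $\lambda$-small objects, which we call nearly well generated. Are they well generated? If not, do they at least satisfy Brown representability? The standard example of bad behaviour decides neither question. In the homotopy category of complexes of abelian groups every object is small and Brown representability fails (see \cite{MS}), but there is no generating set, and every localizing subcategory generated by a set is well generated (see \cite{S}).

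We show that the answer to the first question is negative, without any set-theoretical assumption. There is an algebraic triangulated category with coproducts and a single $\aleph_1$-small generator which has no perfect generating set at all, even if perfectness is required only for countable coproducts (Theorem \ref{main}). It is obtained by gluing the derived categories of a ring and of a field along an exact functor. This functor is not accessible, although its value on any coproduct is determined by the countable subcoproducts. We construct it as a homotopy colimit of representable functors over a poset which is far from being directed. A homology class can then be moved to two disjoint places, and a partition argument makes its supports in these places almost disjoint.

The second question has a positive answer for $\lambda=\aleph_1$: every triangulated category with coproducts and a generating set of $\aleph_1$-small objects satisfies Brown representability (Theorem \ref{brown}). By the example above, this is not a special case of the theorems of Neeman and Krause. We replace the usual countable telescope by a chain of length $\omega_1$. Its colimit has a resolution with three terms, which is short enough to be totalized without any enhancement. For homotopy categories of stable $\infty$-categories we get the same conclusion for all $\lambda<\aleph_\omega$, and for every $\lambda$ if $0^\sharp$ does not exist (Theorem \ref{brown2}). We do not know whether it holds for all nearly well generated categories.

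\section{Small objects}

Throughout, $\ct$ is a triangulated category with coproducts and small hom-sets, and $\lambda$ is a regular cardinal. Complexes are graded homologically. Stable $\infty$-categories are assumed to be locally small.

\begin{defi}\label{small}
A homological functor $H:\ct\to\Ab$ will be called $\lambda$-\textit{small} if every element of $H(\coprod_{i\in I}X_i)$ comes from $H(\coprod_{i\in J}X_i)$ for some $J\subseteq I$ with $|J|<\lambda$. An object $S$ is $\lambda$-\textit{small} if $\ct(S,-)$ is $\lambda$-small.
\end{defi}

\begin{rem}\label{free}
(1) Since coproduct injections in $\ct$ split, $\lambda$-small objects are the nearly $\lambda$-presentable objects of \cite{PR}.

(2) Let $\mu$ be a regular cardinal. We denote by $\Z$ the constant functor $\mu^{\op}\to\Ab$ and by $\Z_\xi$ its subfunctor having the value $\Z$ at ordinals $\leq\xi$ and $0$ elsewhere. Direct sums of functors $\Z_\xi$ are called \textit{free}. A morphism of free functors is a column-finite integer matrix whose entry $\Z_\xi\to\Z_\eta$ vanishes unless $\xi\leq\eta$. Hence a chain $X:\mu\to\ct$ determines an additive, coproduct preserving functor $W\mapsto W\otimes X$ from free functors to $\ct$ with $\Z_\xi\otimes X=X_\xi$.

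(3) A free resolution $W_\bullet\to\Z$ is \textit{standard} if $W_0=\bigoplus_{\xi<\mu}\Z_\xi$ and the augmentation is given by the inclusions. Let $\mu=\aleph_n$ with $0<n<\omega$. By Goblot's theorem (\cite{G}, see also \cite{Mi}), the functors $\lim^s=\operatorname{Ext}^s(\Z,-)$ vanish for $s>n+1$. So $\Z$ has projective dimension at most $n+1$. Adding a large free functor to the last two terms of a resolution, we get a standard resolution of length $n+1$.
\end{rem}

\begin{lemma}\label{resolution}
Let $X:\lambda\to\ct$ be a chain, $W_\bullet$ a standard resolution over $\lambda$ and $S$ a $\lambda$-small object. Then $\ct(S,W_\bullet\otimes X)$ is exact in positive degrees, and the injections $X_\xi\to W_0\otimes X$ identify its zeroth homology with $\colim_{\xi<\lambda}\ct(S,X_\xi)$.
\end{lemma}

\begin{proof}
Write $H(W)=\ct(S,W\otimes X)$. For $\xi\leq\eta$, the difference of $\Z_\xi\to W_0$ and $\Z_\xi\to\Z_\eta\to W_0$ lifts to $W_1$. So we have a map $\colim H(\Z_\xi)\to H_0(H(W_\bullet))$.

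Let $W'_\bullet$ be a subcomplex spanned by fewer than $\lambda$ summands $\Z_\xi$, and let $\delta$ be an upper bound of their indices $\xi$. The augmentation gives a chain map $W'_\bullet\to\Z_\delta$. The composite $W'_\bullet\to\Z_\delta\to W_\bullet$ and the inclusion lift the same map to $\Z$, so they are homotopic.

Since $S$ is $\lambda$-small, $H(W_\bullet)$ is the directed union of such subcomplexes $H(W'_\bullet)$. Thus every cycle is homologous to one coming from some $H(\Z_\delta)$. This proves exactness in positive degrees and surjectivity of our map. If an element of $H(\Z_\xi)$ is a boundary in $H(W_\bullet)$, then it is a boundary in some $H(W'_\bullet)$. Applying $W'_\bullet\to\Z_\delta$, we see that it vanishes in $H(\Z_\delta)$.
\end{proof}

For longer chains we will use the following notion (see \cite{BL}).

\begin{defi}\label{coherent}
A sequence of functions $e_\xi:\xi\to\{0,1\}$, $\xi<\mu$, is \textit{coherent} if $e_\eta|_\xi$ differs from $e_\xi$ in finitely many points whenever $\xi<\eta$. It is \textit{trivial} if there is $e:\mu\to\{0,1\}$ such that each $e|_\xi$ differs from $e_\xi$ in finitely many points.
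\end{defi}

\begin{rem}\label{square}
If $\mu$ is regular and uncountable and the principle $\square(\mu)$ holds, then there is a nontrivial coherent sequence on $\mu$ (see \cite{Ko}, and \cite{BL} for the case $V=L$). If $0^\sharp$ does not exist then, by Jensen's covering theorem, $\square(\mu)$ holds for every successor $\mu$ of a singular cardinal (see \cite{D}).
\end{rem}

\begin{propo}\label{chains}
Let $\ck$ be a cocomplete stable $\infty$-category, $S$ a $\lambda$-small object of its homotopy category $\ct$, and $\mu$ a regular cardinal. Assume that either
\begin{enumerate}
\item[(a)] $\lambda\leq\mu=\aleph_n$ where $0<n<\omega$, or
\item[(b)] $\lambda<\mu$ and there is a nontrivial coherent sequence on $\mu$.
\end{enumerate}
Then every morphism from $S$ to the colimit of a chain $X:\mu\to\ck$ factorizes in $\ct$ through some $X_\xi$.
\end{propo}

\begin{proof}
Let $\cp$ be the $\infty$-category of functors from $\mu^{\op}$ to the $\infty$-category $\Sp$ of spectra. Let $y_\xi\in\cp$ have as its value the sphere spectrum at ordinals $\leq\xi$ and $0$ elsewhere. The colimit $\one$ of the $y_\xi$ is constant. The chain $X$ extends to a colimit preserving functor $L:\cp\to\ck$ with $Ly_\xi=X_\xi$, and $H=\ct(S,L-)$ is $\lambda$-small. We have to show that every $x\in H(\one)$ comes from some $H(y_\xi)$.

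(a) Consider the objects $B\in\cp$ for which
$$
\colim_{\xi<\mu}H(\Sigma^k y_\xi\otimes B)\to H(\Sigma^kB)
$$
is bijective for all $k$, where $\otimes$ is the pointwise smash product. They form a triangulated subcategory. It contains every $B=\coprod_{i\in I}y_{\xi_i}$. Indeed, an element of either side comes from a subcoproduct $B'$ with fewer than $\mu$ summands, and $y_\xi\otimes B'=B'$ for large $\xi$.

It remains to build $\one$ from such coproducts in finitely many steps. Let $W_\bullet$ be a free resolution of length $n+1$. Starting with $C_0=\one$, we construct pointwise connective objects $C_p$ whose integral homology is the $p$-th syzygy of $\Z$ placed in degree $p$. By the Hurewicz theorem, $\pi_pC_p$ is this syzygy. So $W_p\to\pi_pC_p$ is induced by a map from a coproduct of objects $\Sigma^py_\xi$, and we let $C_{p+1}$ be its cofiber. Then $C_{n+2}=0$, as required.

(b) Let $\pi_i:\one\to Y_i$ be the cofiber of $y_i\to\one$. Assume, for a contradiction, that $\pi_ix\neq0$ in $H(Y_i)$ for all $i<\mu$. For $A\subseteq\mu$ consider the cofiber sequence
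$$
\coprod_{i\in A}Y_i\to\prod_{i\in A}Y_i\to Q_A\xrightarrow{\ \partial\ }\Sigma\coprod_{i\in A}Y_i.
$$
Thus $Q_A$ is the directed colimit of the products over cofinite subsets of $A$.

Let $(e_\xi)$ be a nontrivial coherent sequence. We have $Y_i=\Sigma^\infty U_i$, where the pointed set $U_i(\xi)$ is $\{0,1\}$ for $\xi>i$ and $\{0\}$ otherwise. Let $U_A$ be the directed colimit of the products of the $U_i$ over cofinite subsets of $A$. Its value at $\xi$ consists of the functions $A\cap\xi\to\{0,1\}$ modulo finite changes. So $(e_\xi)$ gives a global section of $U_A$. Using the canonical map $\Sigma^\infty U_A\to Q_A$, we obtain maps $f_A:\one\to Q_A$ compatible with projections. If $A\subseteq\xi$, then $e_\xi$ lifts our section to $\prod_{i\in A}U_i$. Hence $f_A$ then lifts to the map $\one\to\prod_{i\in A}Y_i$ with components $e_\xi(i)\pi_i$.

The element $\partial f_\mu x$ comes from a subcoproduct indexed by some $\beta<\mu$. So $\partial f_Ax=0$ for $A=[\beta,\mu)$. Let $E$ be the pullback of $f_A$ and $\prod_{i\in A}Y_i\to Q_A$, with projections $p:E\to\one$ and $q_i:E\to Y_i$. Since $p$ is the fiber of $\partial f_A$, we have $x=px'$ for some $x'\in H(E)$.

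For $\xi>\beta$, the map $E\to\prod_{\beta\leq i<\xi}Y_i$ with components $q_i-e_\xi(i)\pi_ip$ vanishes in $Q_{[\beta,\xi)}$. Therefore it factorizes through the coproduct, and
$$
q_ix'=e_\xi(i)\,\pi_ix
$$
for all $i\in[\beta,\xi)$ with fewer than $\lambda$ exceptions. Put $e(i)=0$ if $q_ix'=0$ and $e(i)=1$ otherwise. Since $\pi_ix\neq0$, the functions $e$ and $e_\xi$ agree on $[\beta,\xi)$ with fewer than $\lambda$ exceptions. If $\xi$ has cofinality $\lambda$, the exceptions are bounded below $\xi$. By Fodor's lemma there is $\gamma\geq\beta$ such that $e$ and $e_\xi$ agree on $[\gamma,\xi)$ for cofinally many $\xi$. Then $e_\gamma\cup e|_{[\gamma,\mu)}$ trivializes the sequence, a contradiction.
\end{proof}

The next example shows that some assumption on $\mu$ is needed. It is related to the vanishing theorems in \cite{BL} and will not be used in later proofs.

\begin{exam}\label{compact}
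Let $\mu$ carry a uniform countably complete ultrafilter, as every regular cardinal above a strongly compact one does. We claim that $\Z=\colim\Z_\xi$ is $\aleph_1$-small in the derived category of $\Ab^{\mu^{\op}}$, although its identity factorizes through no $\Z_\xi$.

Every complex is the homotopy limit of its Postnikov truncations, truncations preserve coproducts, and countable limits of spectra commute with $\aleph_1$-directed colimits. So it suffices to treat coproducts of complexes $Y_i$ concentrated in degrees $\leq n$. Let $W$ be the simplicial resolution of $\Z$, having a summand $\Z_{\min s}$ in degree $|s|-1$ for every nonempty finite $s\subseteq\mu$. Let $f:W\to\bigoplus_iY_i$ be a chain map.

Put $J(s)=\emptyset$ for $|s|>n+1$. For the other finite sets $s$, let $J(s)$ consist of the support of $f(s)$ (where $f(\emptyset)=0$) and of all $i$ which belong to $J(s\cup\{\xi\})$ for almost all $\xi$. By downward induction and countable completeness, each $J(s)$ is finite. For $i\notin J(\emptyset)$, the sets $s$ with $i\notin\bigcup_{s'\subseteq s}J(s')$ form a simplicial complex in which almost every $\xi$ is a cone point for any given finite subcomplex. Hence they span a subcomplex $W^i$ with $W/W^i$ acyclic. Each $s$ lies in $W^i$ for all but finitely many $i$. So the projection of $f$ to $\bigoplus_{i\notin J(\emptyset)}Y_i$ factorizes through the acyclic complex $\bigoplus_{i\notin J(\emptyset)}W/W^i$.
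\end{exam}

\section{Nearly well generated categories}

A \textit{generating set} of $\ct$ is a set $\cS$ of objects, closed under $\Sigma$ and $\Sigma^{-1}$, such that $X=0$ whenever $\ct(S,X)=0$ for all $S\in\cS$. An object is a \textit{generator} if its shifts form a generating set. A morphism $f$ is $\cS$-\textit{surjective} if $\ct(S,f)$ is surjective for all $S\in\cS$. The set $\cS$ is \textit{perfect} if $\cS$-surjective morphisms are closed under coproducts, and \textit{countably perfect} if they are closed under countable coproducts. By \cite{K1} Theorem A, $\ct$ is well generated if and only if it has a perfect generating set of $\lambda$-small objects for some $\lambda$.

\begin{defi}\label{nwg}
A triangulated category with coproducts will be called \textit{nearly} $\lambda$-\textit{well generated} if it has a generating set of $\lambda$-small objects. It is \textit{nearly well generated} if this holds for some $\lambda$.
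\end{defi}

The rest of this section constructs a nearly $\aleph_1$-well generated category which is not well generated. We work over the field $k$ with two elements, so there are no signs. The differential of a Hom-complex is denoted by $D$.

Put $\nu_0=\aleph_0$ and $\nu_j=(2^{\nu_{j-1}})^+$ for $0<j<\omega$. The supremum of these cardinals is $\beth_\omega$. For $j\geq1$, let $R_j$ be the free associative $k$-algebra on generators $\varepsilon_j$ and $\pi_{j,m}$, $m<\nu_j$. Our ring is
$$
R=\bigotimes_{j\geq1}R_j.
$$

Until Proposition \ref{nonzero} inclusive, we fix a cardinal $\mu\geq\beth_\omega$. Put
$$
\kappa_0=\mu,\qquad \theta_j=2^{2^{\kappa_{j-1}}},\qquad\kappa_j=\theta_j^+\qquad(j\geq1).
$$
Let $E_j$ be the set of injective maps $\nu_j\to\kappa_j$. Since $\theta_j^{\nu_j}=\theta_j$, we have $|E_j|=\kappa_j$. Let $\Omega_j=E_j\times\nu_j$, and let $\Omega$ be the disjoint union of the $\Omega_j$.

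\begin{defi}\label{positive}
A set $A\subseteq E_j$ is \textit{positive} if for every colouring $c:\kappa_j\to\theta_j$ there is $\alpha\in A$ such that $c\alpha$ is constant. A set $M\subseteq\nu_j$ is \textit{positive} if $|M|=\nu_j$. A \textit{box} in $\Omega_j$ is a product $A\times M$ of positive sets. The \textit{rank} of $B\subseteq\Omega$ is the number of indices $j$ such that $B$ contains a box in $\Omega_j$.
\end{defi}

\begin{rem}\label{partition}
(1) Since $\kappa_j=\theta_j^+$, every colouring has a colour class of size $\kappa_j$. So $E_j$ is positive and $\Omega$ has infinite rank.

(2) If a positive $M\subseteq\nu_j$ is divided into at most $2^{\nu_{j-1}}$ parts, one part is positive. The same holds if a positive $A\subseteq E_j$ is divided into at most $2^{\kappa_{j-1}}$ parts. Otherwise, choose for each part a colouring showing that it is not positive. The product of these colourings has at most $\theta_j$ colours and shows that $A$ is not positive.
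\end{rem}

Let $P_j$ be the complex of free $R_j$-modules with basis $e_j$, $[\gamma]$, $[\alpha]$ in degree $0$ and $\langle\gamma\rangle$, $\langle\alpha,m\rangle$ in degree $1$, where $\gamma<\kappa_j$, $\alpha\in E_j$ and $m<\nu_j$. The differential is
$$
d\langle\gamma\rangle=\varepsilon_j[\gamma]+e_j,\qquad
d\langle\alpha,m\rangle=\pi_{j,m}[\alpha]+[\alpha(m)].
$$
Basis elements will be called \textit{cells}. For $B\subseteq\Omega_j$, let $P_j(B)$ be the subcomplex spanned by $e_j$ and by the cells
$$
[\alpha],\quad[\alpha(m)],\quad\langle\alpha(m)\rangle,\quad\langle\alpha,m\rangle\qquad\text{for }(\alpha,m)\in B.
$$

Let $P$ be the restricted tensor product of the $P_j$. It is the complex of free $R$-modules whose cells are the tensors $c_1\otimes c_2\otimes\cdots$, where $c_j$ is a cell of $P_j$ and $c_j=e_j$ for all but finitely many $j$. The differential is given by the Leibniz rule. We omit the factors $e_j$ when writing cells, and put $e=e_1\otimes e_2\otimes\cdots$. For $B\subseteq\Omega$, let $P(B)\subseteq P$ be the restricted tensor product of the $P_j(B\cap\Omega_j)$. It has finitely many cells if $B$ is finite.

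\begin{lemma}\label{separation}
Assign to every cell $c$ of $P$ a finite subset $s(c)$ of a set $I$, and write $s(B)$ for the union of the $s(c)$ over the cells of $P(B)$. Let $t,t'$ be disjoint finite sets of indices, and let $B_j\subseteq\Omega_j$ be a box for each $j\in t\cup t'$. Then there are boxes $C_j\subseteq B_j$ such that
$$
s\Bigl(\bigcup_{j\in t}C_j\Bigr)\cap s\Bigl(\bigcup_{j\in t'}C_j\Bigr)
$$
is finite.
\end{lemma}

\begin{proof}
This is a polarized partition argument in the style of \cite{EHR}. Write $B_j=A_j\times M_j$. List the factors as $Z_1,\dots,Z_q$, taking first the $M_j$ in increasing order of $j$ and then the $A_j$ in increasing order of $j$. Put $\zeta_l=\aleph_0+|Z_1|+\dots+|Z_{l-1}|$. By \ref{partition}(2), every partition of $Z_l$ into at most $2^{\zeta_l}$ parts has a positive part.

Divide $\{1,\dots,q\}$ into two sets $L$ and $L'$. Let $\varphi$ and $\varphi'$ be functions on $\prod_{l\in L}Z_l$ and $\prod_{l\in L'}Z_l$ whose values are finite subsets of $I$. We claim that the $Z_l$ can be shrunk to positive subsets so that the union of the values of $\varphi$ and the union of the values of $\varphi'$ have finite intersection.

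We use induction on $q$. For $q=0$ both products are singletons. Let $q>0$ and, by symmetry, $q\in L$. The union $I'$ of the values of $\varphi'$ has size at most $\zeta_q$. For $z\in Z_q$ there are at most $2^{\zeta_q}$ possibilities for the function $\varphi(-,z)\cap I'$. So it is equal to a fixed function $\varphi_1$ for all $z$ in a positive subset of $Z_q$. The induction hypothesis applied to $\varphi_1$ and $\varphi'$ proves the claim.

Now apply the claim to the functions on $\prod_{j\in t}B_j$ and $\prod_{j\in t'}B_j$ sending a tuple to $s(B)$, where $B$ is the set of its entries. This proves the lemma because every cell of $P(\bigcup_{j\in t}C_j)$ lies in $P(B)$ for some tuple from $\prod_{j\in t}C_j$, and likewise for $t'$.
\end{proof}

\begin{defi}\label{functor}
A \textit{condition} is a sequence $\bB=(B^n)_{n<\omega}$ of subsets of $\Omega$ whose ranks tend to infinity. Unions and inclusions of conditions are understood termwise. We put
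$$
Q(\bB)=\bigoplus_{n<\omega}P(B^n).
$$
A graded $R$-linear map is \textit{thin} if its image has dimension at most $\mu$ over $k$. For a complex $X$ of $R$-modules, let $\overline{\Hom}(Q(\bB),X)$ be the quotient of $\Hom_R(Q(\bB),X)$ by the subcomplex of thin maps. We put
$$
F_\mu(X)=\bigoplus_\sigma\Sigma^{|\sigma|-1}\,\overline{\Hom}\bigl(Q(\textstyle\bigcup\sigma),X\bigr),
$$
where $\sigma$ ranges over nonempty finite sets of conditions. An element $f$ of the summand indexed by $\{\bB_0,\dots,\bB_p\}$ is written $(\bB_0,\dots,\bB_p;f)$. A symbol with a repeated condition denotes zero. The differential sends $(\bB_0,\dots,\bB_p;f)$ to
$$
(\bB_0,\dots,\bB_p;Df)+\sum_{q=0}^p(\bB_0,\dots,\widehat{\bB}_q,\dots,\bB_p;f),
$$
the sum being omitted for $p=0$. Here and below, $f$ is tacitly restricted to the appropriate subcomplex.
\end{defi}

\begin{rem}\label{prism}
(1) $F_\mu$ is a dg functor from complexes of $R$-modules to complexes of vector spaces. If $\dim_kX\leq\mu$, then $F_\mu(X)=0$.

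(2) Let $\rho$ assign to every condition $\bB$ a condition $\rho\bB\subseteq\bB$. Then
$$
\rho_*(\bB_0,\dots,\bB_p;f)=(\rho\bB_0,\dots,\rho\bB_p;f)
$$
defines a chain endomorphism of $F_\mu(X)$. It is homotopic to the identity by the usual prism operator
$$
(\bB_0,\dots,\bB_p;f)\mapsto\sum_{q=0}^p(\bB_0,\dots,\bB_q,\rho\bB_q,\dots,\rho\bB_p;f).
$$
In particular, a cycle killed by $\rho_*$ is a boundary.
\end{rem}

\begin{propo}\label{support}
Every cycle in $F_\mu(\bigoplus_{i\in I}X_i)$ is homologous to a cycle in $F_\mu(\bigoplus_{i\in J}X_i)$ for some countable $J\subseteq I$.
\end{propo}

\begin{proof}
Let $z$ be a nonzero cycle and $\bB_1,\dots,\bB_r$ the conditions occurring in it. Represent its finitely many nonzero components by graded maps $f$. For $n<\omega$ and a cell $c$ of $P$, regard $c$ as lying in the $n$-th summand. Let $s_n(c)\subseteq I$ be the union of the supports of $f(c)$ over those $f$ which are defined on $c$. This is a finite set.

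Let $d_n$ be the largest integer such that $2rd_n$ exceeds neither $n$ nor the rank of any $B^n_a$. Then $d_n$ tends to infinity. For each $n$, choose pairwise disjoint sets $t_1,\dots,t_r,t'_1,\dots,t'_r$ of $d_n$ indices each, such that $B^n_a$ contains a box in $\Omega_j$ for every $j\in t_a\cup t'_a$. Apply \ref{separation} to these boxes, with $s=s_n$, $t=\bigcup t_a$ and $t'=\bigcup t'_a$. Let $C^n_a$ be the union of the resulting boxes over $t_a$, and $C'^{\,n}_a$ their union over $t'_a$. Then the sets
$$
I_n=s_n\Bigl(\bigcup_aC^n_a\Bigr),\qquad I'_n=s_n\Bigl(\bigcup_aC'^{\,n}_a\Bigr)
$$
have finite intersection. The sequences $\rho\bB_a=(C^n_a)_n$ and $\rho'\bB_a=(C'^{\,n}_a)_n$ are conditions contained in $\bB_a$. Let $\rho$ and $\rho'$ fix all other conditions.

A sequence $(K_n)$ of subsets of $I$ defines a chain endomorphism of $F_\mu(\bigoplus X_i)$: on the $n$-th summand of each $Q(\bB)$, compose with the projection onto $\bigoplus_{i\in K_n}X_i$. Applying the sequences
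$$
(I\setminus I_n),\qquad(I_n\setminus I'_n),\qquad(I_n\cap I'_n)
$$
to $z$, we get cycles $z_1,z_2,z_3$ with sum $z$. We have $\rho_*z_1=0$ and $\rho'_*z_2=0$. By \ref{prism}(2), $z$ is homologous to $z_3$. So we can take $J=\bigcup_n(I_n\cap I'_n)$.
\end{proof}

We now show that $F_\mu$ has some homology. Let $N_j$ be the $R_j$-module with $k$-basis $e_j$, $[\gamma]$, $[\alpha]$, in which
$$
\varepsilon_j[\gamma]=e_j,\qquad\pi_{j,m}[\alpha]=[\alpha(m)],
$$
and all other products of a generator with a basis vector vanish. Let $N$ be the restricted tensor product of the $N_j$. It is an $R$-module whose $k$-basis consists of the cells of $P$ of degree $0$. Sending these cells to themselves defines a chain map $P\to N$.

For a cell $c$ of $P_j$ of degree $1$, write $dc=\bar dc+\chi(c)e_j$, where $\chi\langle\gamma\rangle=1$ and $\chi\langle\alpha,m\rangle=0$. Thus $\bar d$ is the differential of $P_j/R_je_j$.

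\begin{lemma}\label{product}
Let $j_1<\dots<j_r$, let $C_a=A_a\times M_a$ be a box in $\Omega_{j_a}$, and put $L_a=P_{j_a}(C_a)/R_{j_a}e_{j_a}$. There is no $R_{j_1}\otimes\dots\otimes R_{j_r}$-linear map
$$
g:(L_1\otimes\dots\otimes L_r)_{r-1}\to N
$$
which takes at most $\mu$ values on cells and satisfies
\begin{equation}\label{eq}
g\bar d(c_1\otimes\dots\otimes c_r)=\chi(c_1)\cdots\chi(c_r)\,e
\end{equation}
for all cells $c_a$ of $L_a$ of degree $1$.
\end{lemma}

\begin{proof}
Assume that $g$ exists. For $j=j_a$, let $L^*_a$ be the complex of free $R_j$-modules with cells $u,v$ in degree $0$ and $\langle *\rangle$, $\langle m\rangle$ ($m\in M_a$) in degree $1$, where
$$
\bar d\langle *\rangle=\varepsilon_ju,\qquad\bar d\langle m\rangle=\pi_{j,m}v+u.
$$
Put $\chi\langle *\rangle=1$ and $\chi\langle m\rangle=0$.

We first replace $L_r,\dots,L_1$, in this order, by $L_r^*,\dots,L_1^*$, keeping a solution $g$ of (\ref{eq}) with at most $\mu$ values on cells. When we come to $L_a$, with $j=j_a$, the tensor product of the other factors has at most $\kappa_{j-1}$ cells. Colour each $\gamma$ occurring in $L_a$ by the pair of functions on these cells obtained from $g$ by inserting $[\gamma]$ and $\langle\gamma\rangle$ in the $a$-th place. Give the remaining $\gamma<\kappa_j$ one more colour. There are at most $\mu^{\kappa_{j-1}}\leq\theta_j$ colours, so the colouring is constant on the image of some $\alpha\in A_a$. Define the new $g$ by the substitutions
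$$
v\mapsto[\alpha],\qquad\langle m\rangle\mapsto\langle\alpha,m\rangle,\qquad u\mapsto[\alpha(m_0)],\qquad\langle *\rangle\mapsto\langle\alpha(m_0)\rangle
$$
in the $a$-th place. The result does not depend on the choice of $m_0\in M_a$, and therefore it satisfies (\ref{eq}).

Next we remove the factors one at a time, by a counting of supports like that in \cite{O}. Put $j=j_r$ and $L=L_1^*\otimes\dots\otimes L^*_{r-1}$. This complex has fewer than $\nu_j$ cells. For a cell $y$ of $L^*_r$, write $g_y=g(-\otimes y)$. Extending $\chi$ multiplicatively, (\ref{eq}) says that
$$
g_{\langle *\rangle}\bar dc+\varepsilon_jg_u(c)=\chi(c)e,\qquad
g_{\langle m\rangle}\bar dc+\pi_{j,m}g_v(c)+g_u(c)=0
$$
for all $m\in M_r$ and all cells $c$ of $L$ of degree $r-1$.

Let $K$ be the set of all $\gamma$ such that $[\gamma]$ is the $j$-th factor of a basis vector occurring in some $g_u(c)$. Let $K'$ be the set of all $\alpha$ such that $[\alpha]$ is the $j$-th factor of a basis vector occurring in some $g_v(c)$. Both sets have size less than $\nu_j$. The members of $K'$ are injective and $|M_r|=\nu_j$. So there is $m\in M_r$ with $\alpha(m)\notin K$ for all $\alpha\in K'$.

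Let $\varepsilon_K:N\to N$ act on the $j$-th factor by sending $[\gamma]$ to $e_j$ for $\gamma\in K$, and all other basis vectors to zero. It commutes with $R_i$ for $i\neq j$. We have $\varepsilon_Kg_u(c)=\varepsilon_jg_u(c)$ and $\varepsilon_K\pi_{j,m}g_v(c)=0$. Applying $\varepsilon_K$ to the second equation and adding the first, we get
$$
(g_{\langle *\rangle}+\varepsilon_Kg_{\langle m\rangle})\,\bar dc=\chi(c)e.
$$
This is (\ref{eq}) for $r-1$ factors. When no factor is left, the equation reads $0=e$, a contradiction.
\end{proof}

Let $\bOm$ be the constant condition $(\Omega,\Omega,\dots)$ and $Q=Q(\bOm)=\bigoplus_{n<\omega}P$.

\begin{propo}\label{nonzero}
Let $p:Q\to Q$ be the projection killing the first $n_0$ summands, where $n_0<\omega$. Then the cycle $(\bOm;p)$ is not a boundary in $F_\mu(Q)$.
\end{propo}

\begin{proof}
Let $\widetilde F$ be the complex defined like $F_\mu(Q)$ but without dividing by thin maps. If the statement fails, then $(\bOm;p)$ is homologous in $\widetilde F$ to a cycle $w$ of degree $0$ all of whose components are thin. Let $\bB_1,\dots,\bB_r$, $r\geq1$, be distinct conditions including those which occur in $w$. Choose $n\geq n_0$ such that every $B^n_a$ has rank at least $r$. Then there are distinct indices $j_a$ and boxes $C_a\subseteq B^n_a\cap\Omega_{j_a}$. We may assume that $j_1<\dots<j_r$.

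Let $\psi:Q\to N$ be the projection to the $n$-th summand followed by $P\to N$. For a nonempty $\tau\subseteq\{1,\dots,r\}$, take the component of $w$ at $\{\bB_a\mid a\in\tau\}$. Restrict it to $P(\bigcup_{a\in\tau}C_a)$ in the $n$-th summand, compose with $\psi$, and call the result $w_\tau$. It is a thin map of degree $1-|\tau|$. Since $w$ is a cycle,
\begin{equation}\label{cycle}
w_\tau d=\sum_{b\notin\tau}w_{\tau\cup\{b\}}\qquad\text{on }P\Bigl(\bigcup_{a\in\tau}C_a\Bigr).
\end{equation}
Consider the map $\widetilde F\to N$ which sends $(\bB;f)$ to $\psi f(e)$, with $e$ taken in the $n$-th summand, and kills the summands with $|\sigma|>1$. It vanishes on boundaries and sends $(\bOm;p)$ to $e$. Hence
\begin{equation}\label{unit}
\sum_{a=1}^rw_{\{a\}}(e)=e.
\end{equation}

Let $L_a$ be as in \ref{product}. For cells $c_a$ of $L_a$ of degree $1$, write $c_\tau=\bigotimes_{a\in\tau}c_a$ and $\chi^\tau=\prod_{b\notin\tau}\chi(c_b)$. For a cell $y$ of $L_a$ of degree $0$, put
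$$
g(c_1\otimes\dots\otimes c_{a-1}\otimes y\otimes c_{a+1}\otimes\dots\otimes c_r)=\sum_{\tau\ni a}\chi^\tau\,w_\tau(y\otimes c_{\tau\setminus\{a\}}).
$$
These values lie in a space of dimension at most $\mu$. Evaluating (\ref{cycle}) on $c_\tau$ gives
$$
\sum_{a\in\tau}w_\tau(\bar dc_a\otimes c_{\tau\setminus\{a\}})
=\sum_{a\in\tau}\chi(c_a)\,w_\tau(c_{\tau\setminus\{a\}})+\sum_{b\notin\tau}w_{\tau\cup\{b\}}(c_\tau).
$$
Multiply by $\chi^\tau$ and sum over all nonempty $\tau$. The left side becomes $g\bar d(c_1\otimes\dots\otimes c_r)$. On the right side, the term $\chi^{\tau'}w_{\tau'\cup\{b\}}(c_{\tau'})$ with $b\notin\tau'$ occurs twice if $\tau'\neq\emptyset$ and once if $\tau'=\emptyset$. By (\ref{unit}), the total is $\chi(c_1)\cdots\chi(c_r)e$. This contradicts \ref{product}.
\end{proof}

\begin{theo}\label{main}
There is an algebraic triangulated category with coproducts which has an $\aleph_1$-small generator and no countably perfect generating set. In particular, it is nearly $\aleph_1$-well generated but not well generated.
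\end{theo}

\begin{proof}
The ring $R$ does not depend on $\mu$. Put $F(X)=\bigoplus_{\mu\geq\beth_\omega}F_\mu(X)$. By \ref{prism}(1), only a set of summands is nonzero for each $X$. So $F$ is a dg functor to complexes of vector spaces.

We glue along $F$ (cf.\ \cite{KL}). Objects of the dg category $\cd$ are triples $(X,V,u)$, where $X$ is a homotopy projective complex of $R$-modules, $V$ is a complex of vector spaces and $u:V\to F(X)$ is a chain map. A morphism $(X,V,u)\to(X',V',u')$ of degree $n$ is a triple $(f,g,h)$. Here $f:X\to X'$ is $R$-linear of degree $n$, $g:V\to V'$ has degree $n$, and $h:V\to F(X')$ has degree $n+1$. We put
\begin{align*}
D(f,g,h)&=(Df,\ Dg,\ Dh+u'g+F(f)u),\\
(f',g',h')(f,g,h)&=(f'f,\ g'g,\ h'g+F(f')h).
\end{align*}
Shifts are componentwise. The cone of a closed morphism $(f,g,h)$ of degree $0$ consists of the cone of $f$, the cone of $g$ and the map $\bigl(\begin{smallmatrix}u'&h\\0&u\end{smallmatrix}\bigr)$. So $\cd$ is pretriangulated, and its homotopy category $\ct$ is an algebraic triangulated category. The coproduct of objects $(X_i,V_i,u_i)$ consists of $\bigoplus X_i$, $\bigoplus V_i$ and the composite $\bigoplus V_i\to\bigoplus F(X_i)\to F(\bigoplus X_i)$.

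Let $G_1=(R,0,0)$ and $G_2=(0,k,0)$. For $T=(X,V,u)$ we have $\cd(G_1,T)=X$ and a natural exact sequence
$$
0\to\Sigma^{-1}F(X)\to\cd(G_2,T)\to V\to0.
$$
Assume that $\cd(G_1,T)$ and $\cd(G_2,T)$ are acyclic. Then $X$ is contractible, hence so are $F(X)$ and $V$. Thus $\cd(T,T)$ is acyclic, and $T=0$ in $\ct$. So $G=G_1\oplus G_2$ is a generator.

By \ref{support}, the homology of $F(\bigoplus_IX_i)$ is the directed union of the homologies of its direct summands $F(\bigoplus_JX_i)$ with $J$ countable. The corresponding statement for $X$ and $V$ is clear. By the five lemma, $G$ is $\aleph_1$-small.

Now let $\cS$ be any generating set, and write its objects as $S=(X_S,V_S,u_S)$. Choose $\mu\geq\beth_\omega$ such that $\dim_kX_S\leq\mu$ for all $S\in\cS$, and let $P$ and $Q$ be the complexes belonging to this $\mu$. There is an $\cS$-surjective morphism
$$
q=(f,0,h):(X,V,u)\to(P,0,0)
$$
whose domain is a coproduct of objects of $\cS$. Let
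$$
\hat q=(\hat f,0,\hat h):(\hat X,\hat V,\hat u)\to(Q,0,0)
$$
be the coproduct of $\omega$ copies of $q$. We show that $\hat q$ is not $\cS$-surjective. Note that $\hat X$ is a direct sum of complexes of dimension at most $\mu$. So $F_\mu(\hat X)$ is acyclic by \ref{support} and \ref{prism}(1).

Since $G_2\neq0$ and $\cd(S,G_2)=\Hom_k(V_S,k)$, there is $S\in\cS$ with $H_{-1}(V_S)\neq0$. Choose a cycle $v\in V_S$ of degree $-1$ which is not a boundary. There is a closed map $h_0:V_S\to F_\mu(Q)$ of degree $1$ with $h_0(v)=(\bOm;\mathrm{id})$. Assume that the morphism $(0,0,h_0):S\to(Q,0,0)$ factorizes through $\hat q$ in $\ct$, say
$$
(0,0,h_0)=\hat q\,(f_1,g_1,h_1)+D(f_2,0,h_2),\qquad D(f_1,g_1,h_1)=0.
$$
Evaluate the third components on $v$ and project from $F$ to $F_\mu$. The terms containing $u_S$ disappear because $F_\mu(X_S)=0$. Suppressing the projection, we get
$$
(\bOm;\mathrm{id})=\hat hg_1(v)+F_\mu(\hat f)h_1(v)+dh_2(v),\qquad dh_1(v)=\hat ug_1(v).
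$$
The vector $g_1(v)$ lies in the first $n_0$ copies of $V$ for some $n_0$. Let $p$ denote the projection killing the first $n_0$ copies, both in $Q$ and in $\hat X$. Then $F_\mu(p)$ kills $\hat hg_1(v)$ and $\hat ug_1(v)$. By the second equation, $F_\mu(p)h_1(v)$ is a cycle in $F_\mu(\hat X)$, hence a boundary. By the first equation, $(\bOm;p)$ is a boundary. This contradicts \ref{nonzero}.
\end{proof}

\begin{coro}\label{stable}
There is a cocomplete stable $\infty$-category with an $\aleph_1$-small generator which is not presentable.
\end{coro}

\begin{proof}
Take the dg nerve of $\cd$. The homotopy category of a presentable stable $\infty$-category is well generated (see \cite{L2} 1.4.4).
\end{proof}

\section{Properties of nearly well generated categories}

By a \textit{Brown functor} we mean a cohomological functor $\Phi:\ct^{\op}\to\Ab$ sending coproducts to products. The category $\ct$ satisfies \textit{Brown representability} if every Brown functor is representable. We write $f^*x$ for $\Phi(f)(x)$, and $\langle\cS\rangle$ for the smallest triangulated subcategory containing $\cS$ and closed under coproducts. The following reduction is standard.

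\begin{lemma}\label{reduction}
Let $\cS$ be a generating set. Assume that for every Brown functor $\Phi$ there are $X\in\langle\cS\rangle$ and $x\in\Phi(X)$ inducing bijections $\ct(S,X)\to\Phi(S)$ for all $S\in\cS$. Then $\ct=\langle\cS\rangle$ and $\ct$ satisfies Brown representability.
\end{lemma}

\begin{proof}
For $\Phi=\ct(-,T)$, the morphism $x:X\to T$ is an isomorphism because $\cS$ generates. So $\ct=\langle\cS\rangle$. For any $\Phi$, the objects on all of whose shifts $\ct(-,X)\to\Phi$ is bijective form a triangulated subcategory which is closed under coproducts and contains $\cS$.
\end{proof}

Totalizing a resolution with three terms is a known device in the study of Adams representability (see \cite{Be} and \cite{MR}). Here we also have to carry an element of $\Phi$ along. This is the purpose of property (ii) in the next proof.

\begin{theo}\label{brown}
Every nearly $\aleph_1$-well generated triangulated category satisfies Brown representability.
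\end{theo}

\begin{proof}
Let $\cS$ be a generating set of $\aleph_1$-small objects and $\Phi$ a Brown functor. We construct a chain $(X_\xi)_{\xi<\omega_1}$ in $\langle\cS\rangle$ with compatible elements $x_\xi\in\Phi(X_\xi)$.

Let $X_0$ have one summand $S$ for each $S\in\cS$ and each element of $\Phi(S)$, and let $x_0$ be the tautological element. Given $(X_\xi,x_\xi)$, let $X'_\xi$ be a cone of the morphism $\coprod S\to X_\xi$ formed by all $f:S\to X_\xi$ with $S\in\cS$ and $f^*x_\xi=0$. Then $x_\xi$ extends to $X'_\xi$. Put
$$
X_{\xi+1}=X'_\xi\oplus\coprod_{y\in\Phi(\Sigma X_\xi)}\Sigma X_\xi,
$$
and let $x_{\xi+1}$ consist of such an extension and of the elements $y$. For a limit ordinal $\delta$, let $X_\delta$ be a cone of the morphism $\coprod_{\xi<\eta<\delta}X_\xi\to\coprod_{\xi<\delta}X_\xi$ whose $(\xi,\eta)$-component is the difference of the injection of $X_\xi$ and the map through $X_\eta$. The induced morphisms $X_\xi\to X_\delta$ are compatible, and $(x_\xi)_{\xi<\delta}$ extends to an element $x_\delta$. By construction,
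\begin{enumerate}
\item[(i)] $\colim_{\xi<\omega_1}\ct(S,X_\xi)\to\Phi(S)$ is bijective for all $S\in\cS$;
\item[(ii)] every element of $\Phi(\Sigma X_\xi)$ is $f^*x_{\xi+1}$ for some $f:\Sigma X_\xi\to X_{\xi+1}$.
\end{enumerate}

By \ref{free}(3) there is a standard resolution of length $2$ over $\omega_1$. Tensoring it with our chain, we get a complex
$$
Z_2\xrightarrow{\ d_2\ }Z_1\xrightarrow{\ d_1\ }Z_0=\coprod_{\xi<\omega_1}X_\xi
$$
of coproducts of objects $X_\xi$. Let $z=(x_\xi)\in\Phi(Z_0)$. Each column of the matrix $d_1$ has sum zero and the $x_\xi$ are compatible, so $d_1^*z=0$.

Form a triangle
$$
Z_2\xrightarrow{\ d_2\ }Z_1\xrightarrow{\ i\ }Y\xrightarrow{\ q\ }\Sigma Z_2
$$
and choose $b:Y\to Z_0$ with $bi=d_1$. Since $i^*b^*z=0$, we have $b^*z=q^*y$ for some $y\in\Phi(\Sigma Z_2)$. Applying (ii) to each summand of $\Sigma Z_2$, we find $c:\Sigma Z_2\to Z_0$ with $c^*z=y$. Replacing $b$ by $b-cq$, we keep $bi=d_1$ and achieve $b^*z=0$. Let $X$ be a cone of $b$. Then $X\in\langle\cS\rangle$, and $z$ extends to an element $x\in\Phi(X)$.

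We compute $\ct(S,X)$ for $S\in\cS$ using \ref{resolution} and the fact that $\cS$ is closed under shifts. The maps $\ct(S,d_2)$ are injective, so $\ct(S,Y)$ is the cokernel of $\ct(S,d_2)$. Hence the maps $\ct(S,b)$ are injective, and $\ct(S,X)$ is the cokernel of $\ct(S,d_1)$. This cokernel is $\colim\ct(S,X_\xi)$. By (i), $x$ induces a bijection $\ct(S,X)\to\Phi(S)$, and \ref{reduction} applies.
\end{proof}

\begin{theo}\label{brown2}
Let $\ck$ be a cocomplete stable $\infty$-category whose homotopy category $\ct$ is nearly $\lambda$-well generated. Assume that $\lambda<\aleph_\omega$, or that some regular cardinal greater than $\lambda$ carries a nontrivial coherent sequence. Then $\ct$ satisfies Brown representability. If $0^\sharp$ does not exist, this holds for every $\lambda$.
\end{theo}

\begin{proof}
Choose $\mu$ as in \ref{chains}. Let $\cS$ be a generating set of $\lambda$-small objects and $\Phi$ a Brown functor. Since $\Phi$ is defined only on $\ct$, we first lift a sufficiently large part of it to $\ck$.

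For an infinite cardinal $\theta$, let $\ck_\theta$ be the smallest stable full subcategory containing $\cS$ and closed under colimits of size at most $\theta$. It is essentially small. Choose an increasing sequence of cardinals $(\theta_\xi)_{\xi\leq\mu}$ such that $\theta_0$ bounds $\mu$, $|\cS|$ and all $|\Phi(S)|$, and $\theta_{\xi+1}$ bounds all $|\ct(S,X)|$ with $S\in\cS$ and $X\in\ck_{\theta_\xi}$.

Put $\theta=\theta_\mu$ and $\cc=\operatorname{Ind}_{\theta^+}(\ck_\theta)$. This is a presentable stable $\infty$-category containing $\ck_\theta$ as a full subcategory, and the embedding preserves colimits of size at most $\theta$ (see \cite{L1} 5.3.5). The inclusion $\ck_\theta\to\ck$ extends to a functor $L:\cc\to\ck$ which is left adjoint to the restricted Yoneda functor. So $\Phi L$ is a Brown functor on the homotopy category of $\cc$, which is well generated. By \cite{N} or \cite{K2}, $\Phi L$ is represented by an object $Z$. Thus $\Phi(X)=\pi_0\operatorname{Map}_{\cc}(X,Z)$ for $X\in\ck_\theta$.

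We build a chain $(X_\xi\to Z)_{\xi\leq\mu}$ in $\cc_{/Z}$. Let $X_0\to Z$ be formed by all homotopy classes $S\to Z$ with $S\in\cS$. Let $X_{\xi+1}$ be the cofiber of the map $\coprod S\to X_\xi$ formed by all homotopy classes which vanish in $Z$; a choice of nullhomotopies gives $X_{\xi+1}\to Z$. At limit steps take colimits. By induction, $X_\xi\in\ck_{\theta_\xi}$. So the chain lies in $\ck_\theta$, and $X_\mu$ is its colimit also in $\ck$.

The map $\ct(S,X_\mu)\to\Phi(S)$ is surjective by the choice of $X_0$. By \ref{chains}, an element of its kernel factorizes through some $X_\xi$, and then it vanishes in $X_{\xi+1}$. Since $\langle\cS\rangle$ is closed under colimits in $\ck$, it contains $X_\mu$, and \ref{reduction} applies. The last assertion follows from \ref{square}.
\end{proof}

We obtain a triangulated counterpart of the completeness theorem \cite{PR} 4.3.

\begin{coro}\label{complete}
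Let $\ct$ be as in \ref{brown} or \ref{brown2}. Then $\ct$ has products, and every exact coproduct preserving functor $L:\ct\to\ct'$ has a right adjoint.
\end{coro}

\begin{proof}
The functors $\prod_i\ct(-,X_i)$ and $\ct'(L-,Y)$ are Brown functors.
\end{proof}

\begin{coro}\label{localization}
Let $\cS$ be a set of $\aleph_1$-small objects in an arbitrary triangulated category $\ct$ with coproducts. Then $\langle\cS\rangle$ is coreflective in $\ct$. Hence the Bousfield localization with kernel $\langle\cS\rangle$ exists.
\end{coro}

\begin{proof}
The shifts of the objects of $\cS$ form a generating set of $\langle\cS\rangle$. Apply \ref{complete} to the inclusion $\langle\cS\rangle\to\ct$.
\end{proof}

\begin{rem}\label{open}
Two cases of Brown representability for nearly $\lambda$-well generated categories remain open. For $\lambda\geq\aleph_2$ without an enhancement, we do not know how to totalize the longer resolutions. For $\lambda>\aleph_\omega$ with an enhancement, we do not know whether the set-theoretical assumption in \ref{brown2} is needed. By \ref{compact}, the conclusion of \ref{chains} fails for every regular $\mu$ above a strongly compact cardinal, so removing the assumption would require a different argument.
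\end{rem}

\end{document}
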